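\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\co}{\colon\thinspace}

\begin{document}
\title{Symmetrization and the homotopy $sl_2$ weight system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Suzuki determined the image of the $sl_2$ weight system on connected tree
Jacobi diagrams with distinct labels, by means of a basis of invariant tensors derived from
the dual canonical basis for $U_q(sl_2)$. We give a short elementary proof of their theorem,
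which needs no basis: modulo connected trees, every invariant tensor is equal to its
symmetrization. We also recover their basis of Riordan trees, by an independent
triangularity argument.
\end{abstract}

\maketitle

\section{Introduction}

The $sl_2$ weight system $W$ turns a Jacobi diagram into an invariant tensor, by placing a
Lie bracket at each trivalent vertex. It links the Kontsevich integral to the colored Jones
polynomial. Its \emph{homotopy part} concerns diagrams with pairwise distinct labels, which
are related to Milnor's link-homotopy invariants by the work of Habegger and Masbaum \cite{HM}.

For $n\ge 2$, let $\mathcal{C}_n$ be the $\mathbb{Q}$-space of connected tree Jacobi diagrams
whose univalent vertices are labeled bijectively by $\{1,\ldots,n\}$. The weight system restricts to a map
$$ W^h_n\co \mathcal{C}_n\to \inv(sl_2^{\otimes n}). $$
Our aim is to give a simple proof of the main result of Meilhan and Suzuki on this map.

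\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{main}
Let $n\ge 2$.
\begin{itemize}
\item[\rm{(i)}] The kernel of $W^h_n$ is zero exactly when $n\le 5$.
\item[\rm{(ii)}] If $n=2$ or $n$ is odd, then $W^h_n$ is onto.
\item[\rm{(iii)}] If $n\ge 4$ is even, then the cokernel of $W^h_n$ has dimension one. It is
spanned by the class of $c^{\otimes n/2}$, where $c=\frac12 h\otimes h+e\otimes f+f\otimes e$.
\end{itemize}
\end{theorem}
\noindent (The tensor $c^{\otimes n/2}$, which has $n$ factors in $sl_2$, is written $c^{\otimes n}$ in \cite{MS}.)

We regard invariant tensors as invariant multilinear forms on $sl_2$, and show that the
image is cut out by a single equation. For $n\ge 3$,
\begin{equation}\label{image}
\im W^h_n=\{F\in \inv(sl_2^{\otimes n}) \textrm{ ; } F(h,\ldots,h)=0\}.
\end{equation}
The idea is as follows. Since the bracket $\Lambda^2 sl_2\to sl_2$ is an isomorphism,
exchanging two variables changes an invariant form by an invariant form in one variable fewer,
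with a bracket inserted. By induction, this change is a combination of connected trees. Hence
only symmetric forms survive in the cokernel, and these are detected at $(h,\ldots,h)$.

The proof in \cite{MS} goes instead through a second theorem, which is of independent interest.

\begin{theorem}[{\cite[Theorem 3.2]{MS}}]\label{basis}
As $T$ runs over the Riordan trees of order $n$, the tensors $W(T)$ are a basis of
$\inv(sl_2^{\otimes n})$.
\end{theorem}

Riordan trees are recalled in Definition \ref{riordan}. Meilhan and Suzuki obtain
Theorem \ref{basis} by inserting Jones--Wenzl projectors in the Frenkel--Khovanov
description \cite{FK} of the dual canonical basis, and setting $q=1$. They then deduce
Theorem \ref{main} using the Chmutov--Varchenko relation \cite{CV} and, for (i), a matrix rank
computation. We use none of these ingredients. We prove Theorem \ref{basis} as well, by
evaluating Riordan trees on words in $e,h,f$; neither of our two proofs depends on the other.
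The background needed is the Clebsch--Gordan rule, polarization, and the dimension of the
multilinear part of a free Lie algebra.

\begin{remark}\label{credit}
Let us indicate the closest earlier work, besides \cite{MS}.
The image of $W^h_n$ can be identified with the space of multilinear Lie polynomials of degree
$n-1$ modulo the identities of $sl_2$. Its $\mathfrak{S}_{n-1}$-module structure is known
from the work of Razmyslov and Drensky \cite{Ra,Dr1,Dr2}, and comparing it with Procesi's description
of the invariants \cite{P} gives another route to the dimension of the cokernel.
Lemma \ref{fork} below is an instance of a known fact in that theory, namely that commutators
of generic traceless $2\times 2$ matrices absorb invariant factors; see \cite[Lemma 7]{DKM}.
Domokos and Drensky \cite{DD} prove an analogue of (\ref{image}) for the associative algebra of
generic skew-symmetric $3\times 3$ matrices, using classical invariant theory and highest
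weight vectors.

The isomorphism $\Lambda^2 sl_2\simeq sl_2$ is what underlies the Chmutov--Varchenko relation,
which is used in \cite{MS} to exchange labels in a union of struts. The point of our argument is to
make this exchange on an arbitrary invariant form, so that no generators, basis or character
formula for the invariants are required. Our proof of Theorem \ref{basis} applies to Riordan trees
the leading term method that is familiar for web bases \cite{KK,Mi,We}.
\end{remark}

The paper has three further sections. Section \ref{sec:2} fixes notation and recalls the
dimensions of the two spaces involved. Theorem \ref{main} is proved in Section \ref{sec:3},
and Theorem \ref{basis} in Section \ref{sec:4}.

\section{Jacobi diagrams and invariant forms}\label{sec:2}

In this section we describe $W$ in terms of multilinear forms. All the material is standard.

\subsection{The Lie algebra $sl_2$}

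Let $sl_2$ be the Lie algebra of traceless $2\times 2$ matrices over $\mathbb{Q}$, with its usual
basis $e,h,f$, so that $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. These formulas show that the
bracket induces an isomorphism of $sl_2$-modules
\begin{equation}\label{wedge}
\Lambda^2 sl_2\xrightarrow{\ \simeq\ } sl_2 .
\end{equation}

Put $\kappa(x,y)=\mathrm{tr}(xy)$ and $\ad_x y=[x,y]$. We have $\kappa(h,h)=2$, $\kappa(e,f)=1$ and
$\kappa([x,y],z)=\kappa(x,[y,z])$. By the Cayley--Hamilton theorem, $x^2$ is the scalar matrix
$\frac12\kappa(x,x)$. Substituting this in $\ad_x^3\,y=x^3y-3x^2yx+3xyx^2-yx^3$ gives
\begin{equation}\label{cube}
\ad_x^3=2\kappa(x,x)\,\ad_x .
\end{equation}

We use $\kappa$ to identify $\inv(sl_2^{\otimes n})$ with the space $I_n$ of invariant
$n$-linear forms on $sl_2$. The tensor $c$ then becomes the form $\kappa$. The group
$\mathfrak{S}_n$ acts on $I_n$ by permuting the variables, and the \emph{symmetrization} of $F\in I_n$ is
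$$ \overline{F}=\frac{1}{n!}\sum_{\sigma\in\mathfrak{S}_n}\sigma F . $$
We will use \emph{polarization} in the following form: a symmetric multilinear form $F$ is
determined by the values $F(x,\ldots,x)$.

\subsection{Trees and their weights}

A \emph{connected tree Jacobi diagram} is a tree with vertices of valence one or three, with a
cyclic order on the edges at each trivalent vertex. The space $\mathcal{C}_n$ is spanned by such trees
with leaves labeled bijectively by $\{1,\ldots,n\}$, modulo the AS and IHX relations.
Taking the leaf $n$ as a root, one reads a tree $T$ as an iterated bracket
$L_T(x_1,\ldots,x_{n-1})$, and AS and IHX become antisymmetry and the Jacobi identity.
The weight of $T$ is the invariant form
$$ W(T)(x_1,\ldots,x_n)=\kappa\big(L_T(x_1,\ldots,x_{n-1}),x_n\big). $$
By the invariance of $\kappa$, any other leaf can serve as the root. The weight of a disjoint union
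of trees with distinct labels is the product of their weights. This is the definition of \cite{MS}, up to
a conventional sign for each trivalent vertex, which affects none of the statements.

We write $J_n=\im W^h_n\subset I_n$. Relabeling the leaves shows that $J_n$ is stable under $\mathfrak{S}_n$.

\subsection{Dimensions}\label{sec:dim}

The correspondence $T\mapsto L_T$ identifies $\mathcal{C}_n$ with the multilinear part of the free
Lie algebra on $n-1$ generators, so that $\dim\mathcal{C}_n=(n-2)!$; see \cite{Re}.

A \emph{Riordan path} of length $n$ is a sequence $p_0,\ldots,p_n$ of non-negative integers with
$p_0=p_n=0$, with $|p_j-p_{j-1}|\le 1$ for all $j$, and with no two consecutive terms equal to $0$.
These paths are counted by the Riordan number $R_n$ \cite{B}.
Let $V_m$ be the irreducible $sl_2$-module of dimension $m+1$, so that $sl_2\simeq V_2$.
The Clebsch--Gordan rule gives $V_0\otimes V_2\simeq V_2$ and
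$V_{2a}\otimes V_2\simeq V_{2a-2}\oplus V_{2a}\oplus V_{2a+2}$ for $a\ge 1$.
Applying it one factor at a time, we get
$$ \dim I_n=R_n . $$
Every Riordan path has $p_1=p_{n-1}=1$. Choosing $p_2,\ldots,p_{n-2}$ in turn, we see that
$R_n\le 3^{n-3}$ for $n\ge 3$, and that $R_2,\ldots,R_6$ are $1,1,3,6,15$.

\section{The image of the homotopy $sl_2$ weight system}\label{sec:3}

In this section we show that $\mathfrak{S}_n$ acts trivially on the cokernel of $W^h_n$, and
deduce Theorem \ref{main}.

For $n\ge 3$, define $\delta\co I_{n-1}\to I_n$ by
$$ (\delta G)(x_1,\ldots,x_n)=G([x_1,x_2],x_3,\ldots,x_n). $$
On a tree, $\delta$ attaches a fork to the leaf $1$. Hence
\begin{equation}\label{graft}
\delta(J_{n-1})\subset J_n .
\end{equation}

\subsection{Symmetric forms}

We begin with the classical description of the invariant polynomials on $sl_2$.

\begin{lemma}\label{sym}
Let $G\in I_m$ be symmetric. If $m$ is odd, then $G=0$. If $m=2k$, then
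$G(x,\ldots,x)=\lambda\,\kappa(x,x)^k$, where $\lambda=2^{-k}G(h,\ldots,h)$.
In particular, $G=0$ whenever $G(h,\ldots,h)=0$.
\end{lemma}

\begin{proof}
Extend scalars to $\mathbb{C}$. The polynomial $P(x)=G(x,\ldots,x)$ is invariant under conjugation
by the connected group $SL_2(\mathbb{C})$. If $\kappa(x,x)=2t^2\ne 0$, then $x$ has eigenvalues
$\pm t$, so it is conjugate to both $th$ and $-th$. Thus $P(x)=t^mP(h)=(-t)^mP(h)$.
Such $x$ are dense, and the lemma follows by polarization.
\end{proof}

\begin{lemma}\label{fork}
If $n\ge 3$ and $G\in I_{n-1}$ is symmetric, then $\delta G\in J_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{sym} we may assume that $n-1=2k$ and $G(x,\ldots,x)=\kappa(x,x)^k$.
Differentiating in the direction $u$ gives $G(u,x,\ldots,x)=\kappa(x,u)\,\kappa(x,x)^{k-1}$.
Take $u=[x_1,x_2]$ and apply (\ref{cube}) $k-1$ times:
$$ (\delta G)(x_1,x_2,x,\ldots,x)=\kappa(x,x)^{k-1}\,\kappa(\ad_x x_1,x_2)
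   =2^{1-k}\,\kappa(\ad_x^{\,n-2}x_1,x_2). $$
Since $\delta G$ is symmetric in its last $n-2$ variables, polarization yields
$$ (\delta G)(x_1,\ldots,x_n)=\frac{2^{1-k}}{(n-2)!}\sum_{\sigma}
   \kappa\big(\ad_{x_{\sigma(3)}}\cdots\ad_{x_{\sigma(n)}}x_1,\,x_2\big), $$
where $\sigma$ runs over the permutations of $\{3,\ldots,n\}$.
Each term of the sum is the weight of a connected tree.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The main step is the following.

\begin{proposition}\label{key}
For every $n\ge 2$ and every $F\in I_n$, we have $F-\overline{F}\in J_n$.
\end{proposition}

\begin{proof}
We use induction on $n$. The space $I_2$ is spanned by $\kappa$, the weight of a single edge,
so $I_2=J_2$.

Let $n\ge 3$ and $F\in I_n$. The invariant form $F-(1\,2)F$ is alternating in $x_1,x_2$.
By (\ref{wedge}), it is therefore equal to $\delta G$ for some $G\in I_{n-1}$. Now
$$ F-(1\,2)F=\delta(G-\overline{G})+\delta\overline{G}. $$
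The first term lies in $J_n$ by the induction hypothesis and (\ref{graft}), and the second
by Lemma \ref{fork}. So the transposition $(1\,2)$ acts trivially on $I_n/J_n$.
Its conjugates generate $\mathfrak{S}_n$, so the whole group acts trivially, and
$F\equiv\overline{F}$ modulo $J_n$.
\end{proof}

We can now prove (\ref{image}). Let $n\ge 3$. The weight of a connected tree vanishes at
$(h,\ldots,h)$, because $[h,h]=0$. Conversely, if $F\in I_n$ vanishes at $(h,\ldots,h)$, then so
does $\overline{F}$. Hence $\overline{F}=0$ by Lemma \ref{sym}, and $F\in J_n$ by Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
(ii) We have seen that $I_2=J_2$. For $n$ odd, $\overline{F}=0$ for all $F\in I_n$ by
Lemma \ref{sym}, so $I_n=J_n$ by Proposition \ref{key}.

(iii) The form $c^{\otimes n/2}$ takes the value $2^{n/2}\neq 0$ at $(h,\ldots,h)$.
By (\ref{image}), it spans a complement of $J_n$ in $I_n$.

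(i) By (ii), (iii) and Section \ref{sec:dim}, the rank of $W^h_n$ for $n=2,3,4,5,6$ is $1,1,2,6,14$,
whereas $\dim\mathcal{C}_n$ is $1,1,2,6,24$. For $n\ge 7$, the rank is at most $3^{n-3}<(n-2)!$.
\end{proof}

\begin{remark}
Proposition \ref{key} also shows that the cokernel in (iii) is the trivial $\mathfrak{S}_n$-module.
This gives at once the character formulas of \cite[Corollary 1.3]{MS}.
\end{remark}

\section{Riordan trees and Riordan paths}\label{sec:4}

In this section we prove Theorem \ref{basis}, using only Section \ref{sec:2}.

\subsection{Riordan trees}

A \emph{Riordan partition} of $\{1,\ldots,n\}$ is a partition without singletons which is
non-crossing: there are no $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in another.

\begin{definition}[\cite{MS}]\label{riordan}
The \emph{Riordan tree} $T_\pi$ of a Riordan partition $\pi$ of $\{1,\ldots,n\}$ is the diagram having,
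for each block $B=\{i_1<\cdots<i_k\}$, one linear (comb-shaped) component with leaves
$i_1,\ldots,i_k$ in this order. Its \emph{order} is $n$.
\end{definition}

Up to sign, $W(T_\pi)$ is the product over the blocks of the forms
\begin{equation}\label{comb}
\kappa\big([\cdots[[x_{i_1},x_{i_2}],x_{i_3}],\ldots,x_{i_{k-1}}],\,x_{i_k}\big).
\end{equation}
For $0\le j\le n$, call a block $B$ \emph{open at $j$} if $\min B\le j<\max B$, and let $p_j(\pi)$ be
the number of such blocks. The following bijection is well known.

\begin{lemma}\label{bij}
The map $\pi\mapsto p(\pi)=(p_0(\pi),\ldots,p_n(\pi))$ is a bijection from Riordan partitions of
$\{1,\ldots,n\}$ to Riordan paths of length $n$.
\end{lemma}

\begin{proof}
The $j$th step of $p(\pi)$ goes up if $j$ is the minimum of its block, and down if $j$ is the maximum.
Otherwise it is level, and the block of $j$ is open at $j$. So $p(\pi)$ is a Riordan path.
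The non-crossing condition says exactly that each $j$ which is not the minimum of its block
belongs to the most recently started of the blocks open at $j-1$.
The inverse map therefore reads a path from left to right. An up step starts a block, a level step joins
the most recently started open block, and a down step joins that block and closes it.
An open block is available when needed, since level and down steps start at positive height.
\end{proof}

\subsection{Proof of Theorem \ref{basis}}

Grade $sl_2$ by $\deg e=1$, $\deg h=0$, $\deg f=-1$. The bracket adds degrees, and $\kappa$ vanishes
on two homogeneous elements unless their degrees are opposite.
For a Riordan partition $\pi$, define $w(\pi)=(w_1,\ldots,w_n)$ by putting $e$ at the minimum of
each block, $f$ at the maximum, and $h$ everywhere else. Thus $p_j(\pi)=\sum_{i\le j}\deg w_i$.

Since $[e,h]=-2e$, the form (\ref{comb}) takes the value $(-2)^{k-2}$ at $(e,h,\ldots,h,f)$. Hence
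\begin{equation}\label{diag}
W(T_\pi)(w(\pi))\ne 0 .
\end{equation}
We claim that, for any two Riordan partitions $\pi$ and $\rho$,
\begin{equation}\label{tri}
W(T_\pi)(w(\rho))\ne 0\quad\Longrightarrow\quad p_j(\rho)\le p_j(\pi)\ \textrm{ for all } j .
\end{equation}
Indeed, assume the left-hand side, write $w(\rho)=(w_1,\ldots,w_n)$, and fix $j$. For a block $B$ of $\pi$, put
$d_B=\sum_{i\in B,\, i\le j}\deg w_i$.
If $j<\min B$, the sum is empty. If $j\ge\max B$, then $d_B=0$ because (\ref{comb}) is non-zero on
these letters. If $B$ is open at $j$, then $d_B$ is the degree of an initial bracket in (\ref{comb}), possibly
a single letter; this is a non-zero homogeneous element of $sl_2$, so $d_B\le 1$.
Summing over $B$ proves (\ref{tri}).

Order the Riordan partitions by the lexicographic order of their paths. By (\ref{diag}) and
(\ref{tri}), the matrix $\big(W(T_\pi)(w(\rho))\big)_{\pi,\rho}$ is triangular with non-zero diagonal.
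So the forms $W(T_\pi)$ are linearly independent. By Lemma \ref{bij} there are $R_n=\dim I_n$ of
them, and they form a basis. \qed

\end{document}
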